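\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Hypothesis}{Hypothesis}[section]
\def\ve{\varepsilon}
\def\cT{\mathcal T}
\def\cG{\mathcal G}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}

\title{Carleman estimates and exact controllability to trajectories\\ for a nonlinear population model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Gurtin--MacCamy model with spatial diffusion, in which the birth and death rates depend on the total population. We prove exact controllability to trajectories, for all ages, in any time and from any open subset of the habitat. The theorem covers both density dependent fertility and logistic mortality. It is local for general rates, and global for bounded rates when the young are not fertile. The proof rests on a Carleman estimate for a continuation of the adjoint state to negative ages. In the logistic case we also treat degenerate dispersion, and controls which do not act on the young, with the sharp control time.
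\end{abstract}

\section{Introduction}

The vital rates of a population depend on how crowded it is. The basic age structured model with this feature is due to Gurtin and MacCamy \cite{GM}. With dispersion and a control, it reads
\begin{equation}\label{model}
\begin{cases}
\partial_t y+\partial_a y-\Delta y+\big(\mu_0(a)+\mu(t,a,x,P)\big)y=f\chi_\omega&\text{in }Q,\\
\partial_\nu y=0&\text{on }(0,T)\times(0,A)\times\partial\Omega,\\
y(0,a,x)=y_0(a,x)&\text{in }Q_A,\\
y(t,0,x)=\int_0^A\beta(t,a,x,P)\,y(t,a,x)\,da&\text{in }(0,T)\times\Omega,
\end{cases}
\end{equation}
where $P(t,x):=\int_0^Ay(t,a,x)\,da$ is the total population at $x$. The habitat $\Omega\subset\mathbb R^N$ is a smooth bounded connected open set, $\omega\subset\Omega$ is open and nonempty, $A$ is the maximal age, $Q_A:=(0,A)\times\Omega$ and $Q:=(0,T)\times Q_A$. The function $\mu_0$ is the natural mortality, $\mu$ is the mortality due to crowding and to the environment, and $\beta$ is the fertility.

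The linear problem, in which the rates do not depend on $P$, has a large literature; see \cite{AA} for an early result. Fragnelli \cite{Fr} allows the dispersion to degenerate and, for $T<\delta<A$, drives the individuals of age larger than $\delta$ to extinction. Null controllability for all ages is proved in \cite{HT}. Maity, Tucsnak and Zuazua \cite{MTZ,MTZ2} obtain it in any time $T>a_1+A-a_2$, with controls acting on an age interval $(a_1,a_2)$ which begins before the fertile ages. In \cite{MTZ} they also join positive steady states by nonnegative solutions.

For a linear system, reaching zero is equivalent to reaching any trajectory. This is not so for \eqref{model}, and in the management of a population the target is often a positive equilibrium or a cycle. Nonlinear models are studied in \cite{AI,HA,ST,Tr}. The closest work is that of Ainseba and Iannelli \cite{AI}, where the rates depend on the total population. The usual method is to freeze the nonlinearity, control the resulting linear system and apply a fixed point theorem. This suits the target $0$, which solves all the frozen systems. Without diffusion, the linearization of the Gurtin--MacCamy model at an equilibrium has recently been analyzed by Olive \cite{Ol}. To our knowledge, exact controllability of \eqref{model} to nonzero trajectories, for all ages, has remained open.

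The difficulty is that, around a nonzero trajectory, the newborns immediately affect the adults through $P$, and the adults produce further newborns. Thus one can no longer control the adults first and the young afterwards. On the other hand, the individuals born at time $T-\tau$ can be controlled only during a time $\tau$, at a cost of order $e^{C/\tau}$. The obstruction is real: in Proposition \ref{example} a smooth coupling of this kind destroys even the approximate controllability of a null controllable system.

Our main result, Theorem \ref{main}, provides a bounded control such that
\[
y(T,a,x)=\bar y(T,a,x)\quad\text{for a.e. }(a,x)\in(0,A)\times\Omega ,
\]
where $\bar y$ is a given trajectory and $N$, $\omega$, $T$ are arbitrary. It applies in two situations, which contain the two standard forms of density dependence.
\begin{itemize}
\item[(F)] Adding individuals of maximal age to $\bar y(T)$ changes the birth rate. This holds, for instance, if $\bar y(T)>0$, the oldest individuals are sterile and the fertility is of Ricker or Beverton--Holt type. Both rates may depend on all the variables.
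\item[(L)] The additional mortality $\mu$ is the same for all ages, as in the logistic model of \cite{An,La}, and the youngest and the oldest individuals are sterile. No condition is imposed on the target.
\end{itemize}
The result is local for general rates. It is global if the rates are bounded and the young are sterile. As a consequence, the population can be moved along a branch of positive equilibria while remaining positive (Corollary \ref{stair}). In case (L) the control need not act on juveniles of age below $a_1$, provided that $T>a_1$, and this time is sharp (Theorem \ref{window}). In the same case we can treat a degenerate operator $k(x)y_{xx}$ of the type considered in \cite{CFR,Fr} (Theorem \ref{deg}).

The new idea is to use the individuals who are about to die as substitutes for those who are not yet born. In terms of the adjoint system, we use the solution near $a=A$ to continue it to \emph{negative} ages. Every cohort is then defined on the whole time interval, and a single Carleman weight absorbs all the nonlocal terms. The resulting controls are distributions in the age variable, and an averaging argument replaces them by bounded ones.

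Several other ingredients are borrowed. The scalar Carleman estimates come from \cite{FGGP}, which builds on \cite{FI}, and from \cite{CFR}. Turning a source into a trace by differentiation goes back to Bukhgeim and Klibanov \cite{BK}, and our auxiliary control is a fictitious control in the spirit of \cite{CL}. The iteration on shrinking time intervals follows \cite{LR,LTT}, the short time fixed point follows \cite{FZ}, and the staircase argument is that of \cite{MTZ,PZ}.

Some cases are left open. We do not treat an age dependent $\mu$ when (F) fails, survival probabilities vanishing to infinite order at $A$, controls which avoid the oldest ages, or degenerate dispersion in case (F). In the global results the state may change sign before time $T$.

Section \ref{s2} contains the hypotheses and the basic estimates. In Section \ref{s3} we prove the Carleman estimate and construct the continuation. Section \ref{s4} deals with the linearized system and Section \ref{s5} with \eqref{model}. A deconvolution lemma and the counterexample are proved in the Appendix.

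Throughout, $C$ is a positive constant which may change at each occurrence. For $0<\tau\le1$, $C_\tau$ stands for $e^{C/\tau}$, with $C$ independent of $\tau$.

\section{Well posedness and regularity}\label{s2}

The following assumption is in force in the whole paper.

\begin{Hypothesis}\label{rates}
There are a real number $\kappa\ge0$ and an integer $m\ge\kappa+2$ such that
\[
\mu_0(a)-\frac{\kappa}{A-a}\in C^m([0,A]),\qquad \mu,\beta\in C^m(\overline Q\times\mathbb R).
\]
\end{Hypothesis}

If $\kappa=0$ the natural mortality is bounded, as in \cite{Fr}. If $\kappa>0$ it satisfies the usual condition $\int_0^A\mu_0=\infty$. The survival probability $\pi(a):=\exp(-\int_0^a\mu_0)$ is the product of $(A-a)^\kappa$ and a positive $C^m$ function. Set $\|y\|_\pi:=\|y/\pi\|_{L^\infty}$ and $D:=\partial_t+\partial_a$. In the unknowns $u=y/\pi$ and $h=f/\pi$, system \eqref{model} becomes
\begin{equation}\label{NL}
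\begin{cases}
Du-\Delta u+\mu(t,a,x,P)u=h\chi_\omega,\qquad P=\int_0^A\pi u\,da,\\
u(t,0)=\int_0^A\pi\,\beta(t,a,x,P)\,u\,da,\qquad u(0)=u_0 .
\end{cases}
\end{equation}
From now on the Neumann condition is understood, and $u(t)$ is the state at time $t$.

By the solution of $Du-\Delta u=G$, $u(t,0)=B(t)$, $u(0)=u_0$ we mean
\begin{equation}\label{duh}
u(t,a)=\chi_{\{a>t\}}e^{t\Delta}u_0(a-t)+\chi_{\{a<t\}}e^{a\Delta}B(t-a)+\int_0^{\min(t,a)}\!e^{s\Delta}G(t-s,a-s)\,ds .
\end{equation}
In other words, each \emph{cohort} $u^c(t):=u(t,c+t,\cdot)$ solves a heat equation. If $c<0$, the cohort is born at time $-c$. We shall also use the linear system
\begin{equation}\label{lin}
\begin{cases}
Dz-\Delta z+\bar\mu z+\alpha\int_0^A\pi z\,da=G,\\
z(t,0)=\int_0^A\pi bz\,da+B_0(t),\qquad z(0)=z_0,
\end{cases}
\end{equation}
with $\bar\mu,\alpha,b\in L^\infty(Q)$. Let $\|\cdot\|_{p,r}$ be the $L^p$ norm in $a$ of the $L^r$ norm in $x$.

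\begin{Theorem}\label{wp}
Let $p,r\in[1,\infty]$. System \eqref{lin} has a unique solution whenever the right hand side below is finite, and
\begin{equation}\label{est}
\sup_t\|z(t)\|_{p,r}\le C\Big(\|z_0\|_{p,r}+\int_0^T\|G\|_{p,r}\,dt+\|B_0\|_{L^p(0,T;L^r(\Omega))}\Big).
\end{equation}
If $G=0$ and $B_0=0$, then
\begin{equation}\label{smooth}
\|z(t)\|_\infty\le Ct^{-N/2}\|z_0\|_{\infty,1}.
\end{equation}
The constants depend on $\bar\mu,\alpha,b$ only through their sup norms. For bounded $u_0$ and $h$, system \eqref{NL} has a unique bounded local solution, which continues as long as it stays bounded. If $\mu$ and $\beta$ are bounded, it is global and $\|u\|_\infty\le C(\|u_0\|_\infty+\|h\|_\infty)$.
\end{Theorem}

\begin{proof}
Formula \eqref{duh} gives $\|u(t)\|_{p,r}\le\|u_0\|_{p,r}+\|B\|_{L^p(0,t;L^r)}+\int_0^t\|G\|_{p,r}$. The two integrals in \eqref{lin} are bounded in $L^r(\Omega)$ by $C\|z(t)\|_{1,r}$. Picard iteration and Gronwall's lemma, first for $p=1$ and then for any $p$, give existence, uniqueness and \eqref{est}. The same argument applies to \eqref{NL}, since the rates are locally Lipschitz in $P$.

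If $G=0$ and $B_0=0$, the function $n(t):=\int_0^A|z(t)|\,da$ satisfies $n(t)\le e^{t\Delta}n(0)+C\int_0^te^{(t-s)\Delta}n(s)\,ds$ pointwise in $x$. Hence $n(t)\le Ce^{t\Delta}n(0)$. Using \eqref{duh} again, we get $|z^c(t)|\le Ce^{t\Delta}\big(\chi_{\{c>0\}}|z_0(c)|+n(0)\big)$, and \eqref{smooth} follows.
\end{proof}

A \emph{trajectory} is a solution $\bar y=\pi\bar u$ of \eqref{model} on $[0,T]$, with a control $\bar f=\pi\bar h$ (possibly zero), such that $\bar u$ and $\bar h$ are bounded. Let $\bar P$ be its total population. The linearization of \eqref{NL} at $\bar u$ is \eqref{lin} with
\begin{equation}\label{coef}
\begin{gathered}
\bar\mu=\mu(t,a,x,\bar P),\qquad \alpha=\mu_P(t,a,x,\bar P)\,\bar u,\\
b=\beta(t,a,x,\bar P)+\int_0^A\beta_P(t,a',x,\bar P)\,\bar y(t,a',x)\,da' .
\end{gathered}
\end{equation}
We put $\gamma(t,x):=b(t,A,x)$. The derivatives of $\bar\mu$ and $b$ with respect to $a$ are bounded up to order $m$.

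\begin{Lemma}\label{reg}
For $t\ge T/2$, the functions $\alpha$ and $\gamma$ are uniformly Lipschitz in $x$, and
\[
|\alpha(t+s,a+s,x)-\alpha(t,a,x)|+|\gamma(t+s,x)-\gamma(t,x)|\le C\sqrt s .
\]
\end{Lemma}

\begin{proof}
The Gaussian bounds for the Neumann heat kernel and its gradient give $\|\nabla e^{t\Delta}\phi\|_\infty\le Ct^{-1/2}\|\phi\|_\infty$ and
\[
\|\nabla e^{t\Delta}\phi\|_\infty+t^{-1/2}\|e^{t\Delta}\phi-\phi\|_\infty\le C\|\phi\|_{W^{1,\infty}} .
\]
By \eqref{duh}, $\|\nabla\bar u(t,a)\|_\infty\le C\min(t,a)^{-1/2}$. Integrating in $a$, we bound the gradients of $\bar P(t)$ and of the births $\bar u(t,0)$ by $Ct^{-1/2}$. A second use of \eqref{duh}, for $a<t/2$, gives $\|\nabla\bar u(t,a)\|_\infty\le Ct^{-1/2}$ for all $a$. Consequently $\|\bar u(t+s,a+s)-\bar u(t,a)\|_\infty\le C\sqrt s$ for $t\ge T/2$. Since $\pi\in W^{1,1}(0,A)$, the substitution $a\mapsto a+s$ shows that $\bar P$, and then the integral in \eqref{coef}, are $\frac12$-H\"older in $t$. The claims follow.
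\end{proof}

We shall assume that one of the next two conditions holds.

\begin{Hypothesis}\label{F}
{\bf Case (F):} for every $x\in\overline\Omega$,
\[
\gamma(T,x)=\beta(T,A,x,\bar P)+\int_0^A\beta_P(T,a,x,\bar P)\,\bar y(T,a,x)\,da\ne0 .
\]
\end{Hypothesis}

\begin{Hypothesis}\label{L}
{\bf Case (L):} $\mu$ does not depend on $a$, and there is $\bar a\in(0,A/2)$ such that $\beta=0$ for $a\in[0,\bar a]\cup[A-\bar a,A]$.
\end{Hypothesis}

Fix $T_0\le\min\{1,T/2,A/2\}$ such that $|\gamma|$ is bounded away from zero for $t\in[T-T_0,T]$ in case (F), and $T_0\le\bar a/2$ in case (L). In Sections \ref{s3} and \ref{s4} the coefficients \eqref{coef} are considered on an arbitrary subinterval of $[T-T_0,T]$, translated so as to begin at $0$. The constants do not depend on this subinterval.

\section{Carleman estimates}\label{s3}

\paragraph{Families of heat equations.}
We say that $\psi\in C([0,\tau];L^2(\Omega))\cap L^2(0,\tau;H^1(\Omega))$ is a \emph{backward solution} with sources $F_0,F_1\in L^2$ if
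\[
-\langle\psi_t,\phi\rangle+\int_\Omega\nabla\psi\cdot\nabla\phi\,dx=\int_\Omega(F_0\phi+F_1\cdot\nabla\phi)\,dx\qquad\text{for all }\phi\in H^1(\Omega).
\]
The next statement is \cite[Theorem 1]{FGGP}, with the second large parameter fixed.

\begin{Theorem}\label{scalar}
There exist a strictly negative $\Psi\in C^2(\overline\Omega)$ and constants $C,s_0\ge1$, depending only on $\Omega$ and $\omega$, with the following property. If $\tau\le1$, $s\ge s_0\tau$ and $\Lambda(t):=s/(t(\tau-t))$, then every backward solution satisfies
\begin{equation}\label{car}
\int_0^\tau\!\!\int_\Omega\big(\Lambda|\nabla\psi|^2+\Lambda^3\psi^2\big)e^{2\Lambda\Psi}\le C\int_0^\tau\!\!\int_\Omega\big(F_0^2+\Lambda^2|F_1|^2+\Lambda^3\chi_\omega\psi^2\big)e^{2\Lambda\Psi}.
\end{equation}
\end{Theorem}

As usual, if $-\psi_t-\Delta\psi+W\psi=0$ with $W$ bounded, we obtain, taking for $s$ a large multiple of $\tau$,
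\begin{equation}\label{obs0}
\|\psi(0)\|_{L^2(\Omega)}\le C_\tau\|\psi\|_{L^2((0,\tau)\times\omega)} .
\end{equation}

For a function $V$ of $(t,a,x)$, let $[V](t,x)$ be the $L^2$ norm of $V(t,\cdot,x)$ over the ages at which it is defined.

\begin{Theorem}\label{family}
Let $V(t,a,x)$ be defined for $0<t<\tau\le1$ and $-\tau<a-t<A$. Assume that its cohorts $V^c$ are backward solutions on $(0,\tau)$ with sources $F_0^c,F_1^c$, and that their norms are square integrable in $c$. Put $Y(t):=V^{-t}(t)$, the trace at age $0$, and assume that
\begin{equation}\label{struct}
[F_0]\le C_0\big([V]+[\nabla V]+|Y|\big),\qquad[F_1]\le C_0[V]\qquad\text{a.e. in }(0,\tau)\times\Omega .
\end{equation}
Then there is $s_1=s_1(\Omega,\omega,C_0)$ such that, for $s\ge s_1\tau$,
\begin{equation}\label{carV}
\int_0^\tau\!\!\int_\Omega\big(\Lambda[\nabla V]^2+\Lambda^3[V]^2+\Lambda Y^2\big)e^{2\Lambda\Psi}\le C\int_0^\tau\!\!\int_\omega\Lambda^3[V]^2e^{2\Lambda\Psi}.
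\end{equation}
\end{Theorem}

\begin{proof}
Let $\rho:=\Lambda e^{2\Lambda\Psi}$. Since $\Lambda\ge1$ and $|\Lambda'|\le\Lambda^2$, we have $|\rho_t|\le C\Lambda^2\rho$ and $|\nabla\rho|\le C\Lambda\rho$. Testing the equation of a backward solution with $\rho\psi$, we find
\[
\Big|\frac d{dt}\int_\Omega\rho\psi^2\Big|\le C\int_\Omega\big(\Lambda|\nabla\psi|^2+\Lambda^3\psi^2+F_0^2+\Lambda^2|F_1|^2\big)e^{2\Lambda\Psi}.
\]
As $\rho$ vanishes at $t=0$, the term $\sup_t\int_\Omega\rho\psi^2$ can be added to the left hand side of \eqref{car}. Apply this to $V^c$ and integrate in $c$. Since
\[
\int_0^\tau\!\!\int_\Omega\rho Y^2\,dx\,dt\le\int_{-\tau}^0\sup_t\int_\Omega\rho\,(V^c)^2\,dx\,dc ,
\]
we obtain \eqref{carV} with the additional term $C\iint([\nabla V]^2+\Lambda^2[V]^2+Y^2)e^{2\Lambda\Psi}$ on the right. This term is absorbed for large $s_1$, because $\Lambda\ge4s_1$.
\end{proof}

It is essential here that every cohort is defined on all of $(0,\tau)$, so $V$ must be defined at negative ages.

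\paragraph{Two kernels.}
Put $g(r):=\pi(A-r)$ and $(g*\ell)(r):=\int_0^rg(r-r')\ell(r')\,dr'$. The following lemma is proved in the Appendix.

\begin{Lemma}\label{deconv}
Let $0<L\le A$ and $\phi\in C^m([0,L])$.
\begin{itemize}
\item[(a)] If $\phi^{(j)}(0)=0$ for $0\le j<m$, there is $\ell$ such that $g*\ell=\phi$.
\item[(b)] If $\phi(0)=0$, there is $\ell$ such that $g*\ell=g\phi$.
\end{itemize}
In both cases $\ell$ depends linearly on $\phi$ and $\|\ell\|_{W^{1,\infty}}\le C\|\phi\|_{C^m}$, with $C$ independent of $L$.
\end{Lemma}

Given $\varphi\in C^m([0,A])$, apply (b) to $\phi(r)=\varphi(a-r)-\varphi(a)$ on $[0,a]$ and set $K_\varphi(r,a):=\ell(a-r)$. This kernel is bounded, uniformly Lipschitz in $r$, and satisfies
\begin{equation}\label{K}
g(a-a')\big(\varphi(a')-\varphi(a)\big)=\int_{a'}^aK_\varphi(r,a)\,g(r-a')\,dr,\qquad0\le a'\le a\le A .
\end{equation}
We shall use $K_{\bar\mu}$ and $K_b$, in which $(t,x)$ is a parameter.

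The second kernel is used in case (L). Extend $\pi$ to a $C^m$ function on $[-A,A)$. For $L<\bar a$ there is a bounded $M$ such that
\begin{equation}\label{M}
\int_{A-\bar a}^{A-t}M(c',c)\,\pi(c'+t)\,dc'=\pi(c+t),\qquad0\le t\le L,\quad|c|\le L .
\end{equation}
Indeed, apply (a) on $[0,\bar a]$ to $\phi(r)=\xi(r)\pi(c+\bar a-r)$, where $\xi$ is smooth, vanishes near $0$ and equals $1$ on $[\bar a-L,\bar a]$. Then take $M(c',c):=\ell(c'-A+\bar a)$ and $r=\bar a-t$.

\paragraph{Continuation of the adjoint state to negative ages.}
The adjoint of \eqref{lin} on $(0,\tau)$ is
\begin{equation}\label{adj}
\begin{cases}
-Dv-\Delta v+\bar\mu v=\pi(a)\big(bR-\int_0^A\alpha v\,da\big),\qquad R(t):=v(t,0),\\
v(t,A)=0,\qquad v(\tau)=v_\tau\in L^2(Q_A).
\end{cases}
\end{equation}
Put $E:=\gamma R-\int_0^A\alpha v\,da$. The cohorts which reach the age $A$ before time $\tau$ fill the triangle $\cT:=\{(t,a):0<t<\tau,\ A-\tau+t<a<A\}$. On $\cT\times\Omega$ we define $w$ by
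\begin{equation}\label{w}
-Dw-\Delta w+\bar\mu w+\int_a^AK_{\bar\mu}(a,r)\,w(t,r)\,dr=K_b(a,A)R,\qquad w(t,A)=E(t).
\end{equation}
Both problems are solved backward along the cohorts, as in Theorem \ref{wp}, and $R,E\in L^2((0,\tau)\times\Omega)$. For orientation, if $\pi\equiv1$ then $w=-\partial_av$. We write $\|\cdot\|_\omega$ for the $L^2$ norm of a function over the part of its domain where $x\in\omega$.

\begin{Proposition}\label{cont}
Assume (F) or (L). There is a function $V$ which satisfies the assumptions of Theorem \ref{family} on $(0,\tau/2)$, with $C_0$ independent of $\tau$ and $v_\tau$, and such that
\[
[v]\le C[V]\quad\text{in }(0,\tau/2)\times\Omega,\qquad\|V\|_\omega\le C_\tau\big(\|v\|_\omega+\|w\|_\omega\big).
\]
In case (L) the term $\|w\|_\omega$ can be omitted.
\end{Proposition}

\begin{proof}
Extend $v$ by zero for $a>A$. Each $v^c$ is then a backward solution on $(\max(0,-c),\tau)$ with sources $(G^c,0)$, where $[G]\le C([v]+|R|)$. For $c>0$ we take $V^c:=v^c$. It remains to define $V^c$ for $c=-\sigma$, $0<\sigma<\tau/2$.

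\emph{Case (F).} We join the cohort which dies at time $\sigma$ to the one which is born at that time:
\[
V^c(t):=\begin{cases}
w(t,A-\sigma+t),&t<\sigma,\\[2pt]
\gamma(\sigma,\cdot)\,v^c(t)-\int_0^A\alpha(\sigma,r,\cdot)\,v^{c+r}(t)\,dr,&t>\sigma .
\end{cases}
\]
Both expressions equal $E(\sigma)$ at $t=\sigma$. The coefficients in the second one are Lipschitz in $x$ and do not depend on $t$. Hence $V^c$ is a backward solution on the whole interval, and $Y=E$. For $t<\sigma$ we have $F_1^c=0$, and $F_0^c$ is read off from \eqref{w}. For $t>\sigma$,
\begin{align*}
F_0^c&=\gamma(\sigma)G^c-\nabla\gamma(\sigma)\cdot\nabla v^c-\int_0^A\big(\alpha(\sigma,r)G^{c+r}-\nabla\alpha(\sigma,r)\cdot\nabla v^{c+r}\big)\,dr,\\
F_1^c&=v^c\,\nabla\gamma(\sigma)-\int_0^Av^{c+r}\,\nabla\alpha(\sigma,r)\,dr .
\end{align*}
The integral in \eqref{w} involves only cohorts which die before $\sigma$, and these are part of $V$. Therefore
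\[
[F_0]\le C\big([V]+[v]+[\nabla v]+|R|\big),\qquad[F_1]\le C[v].
\]
Now fix $(t,x)$. We have $V(t,a)=v(t,a)$ for $a>t$, and
\[
V(t,a)=\gamma(t-a)\,v(t,a)-\int_a^A\alpha(t-a,a'-a)\,v(t,a')\,da'\qquad\text{for }0<a<t .
\]
Since $|\gamma|$ is bounded away from zero, this is a Volterra equation of the second kind for $v(t,\cdot,x)$. Gronwall's lemma gives $[v]\le C[V]$ and, after differentiation in $x$, $[\nabla v]\le C([\nabla V]+[V])$. Moreover $|R|\le C(|E|+[v])\le C(|Y|+[V])$. This proves \eqref{struct}. Finally, $[V]\le C([v]+[w])$ pointwise.

\emph{Case (L).} The operator $\mathcal P:=-\partial_t-\Delta+\bar\mu(t,x)$ is the same for all cohorts, and $b=\gamma$ at the sterile ages. Thus $\mathcal Pv^{c'}=\chi_{\{c'+t<A\}}\pi(c'+t)E$ for $c'\in(A-\bar a,A)$. By \eqref{M}, with $L=\bar a/2$, the function
\[
W^c:=\int_{A-\bar a}^AM(c',c)\,v^{c'}\,dc'
\]
solves $\mathcal PW^c=\pi(c+t)E$ on $(0,\tau)$. The cohort $v^c$ solves the same equation on $(\sigma,\tau)$. Let $\phi^c$ be the solution of $\mathcal P\phi^c=0$ on $(0,\tau)$ which equals $v^c-W^c$ on $(\sigma,\tau)$, and put $V^c:=W^c+\phi^c$. Then $V$ extends $v$, $Y=R$, and
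\begin{equation}\label{structL}
F_1=0,\qquad[F_0]\le C\big([V]+|Y|\big).
\end{equation}
Clearly $\|W^c\|_\omega\le C\|v\|_\omega$. By \eqref{obs0} on $(\tau/2,\tau)$,
\[
\sup_{t\le\tau/2}\|\phi^c(t)\|_{L^2(\Omega)}\le C_\tau\|v^c-W^c\|_{L^2((\tau/2,\tau)\times\omega)} .
\]
Squaring and integrating in $c$, we get $\|V\|_\omega\le C_\tau\|v\|_\omega$.
\end{proof}

\section{Observability and controllability of the linearized system}\label{s4}

In this section \eqref{lin} is taken with $G=h\chi_\omega$ and $B_0=0$, unless other sources are specified.

\begin{Proposition}\label{obs}
Assume (F) or (L). The solutions of \eqref{adj} and \eqref{w} satisfy
\[
\|v(0)\|_{L^2(Q_A)}\le C_\tau\big(\|v\|_\omega+\|w\|_\omega\big).
\]
In case (L) the term $\|w\|_\omega$ can be omitted.
\end{Proposition}

\begin{proof}
Apply Theorem \ref{family} on $(0,\tau/2)$, with $s=s_1\tau/2$, to the function $V$ of Proposition \ref{cont}. The weight $\Lambda^3e^{2\Lambda\Psi}$ is bounded, and it is at least $e^{-C/\tau}$ for $t\in(\tau/8,3\tau/8)$. Hence $\int_{\tau/8}^{3\tau/8}\|v(t)\|_2^2\,dt\le C_\tau\|V\|_\omega^2$. We conclude by $\|v(0)\|_2\le C\|v(t)\|_2$, which is the dual form of \eqref{est}.
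\end{proof}

The observation of $w$ corresponds to a control which is not a function. We now remove it, at the price of a small error.

\begin{Proposition}\label{L2}
Assume (F) or (L). For $z_0\in L^2(Q_A)$ and $\eta\in(0,1)$ there is a control $h$ on $(0,2\tau)$ such that
\[
\|h\|_2\le C_\tau\,\eta^{-2m-2}\|z_0\|_2,\qquad\|z(2\tau)\|_2\le\eta\|z_0\|_2 .
\]
\end{Proposition}

\begin{proof}
We may assume $\|z_0\|_2=1$.

\emph{Step 1: an auxiliary system.} For $\zeta$ defined on $\cT\times\Omega$ and extended by zero, put $H(t):=\zeta(t,A)$ and $(\cK_\varphi\zeta)(t,a):=\int_0^aK_\varphi(r,a)\zeta(t,r)\,dr$. Consider
\begin{equation}\label{aux}
\begin{cases}
D\zeta-\Delta\zeta+\bar\mu\zeta+\cK_{\bar\mu}\zeta=h_1\chi_\omega\ \text{ in }\cT\times\Omega,&\zeta(0)=0,\\
Dz-\Delta z+\bar\mu z+\alpha\big(\int_0^A\pi z\,da+H\big)=h_0\chi_\omega,&z(0)=z_0,\\
z(t,0)=\int_0^A\pi bz\,da+\gamma H+(\cK_b\zeta)(t,A).
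\end{cases}
\end{equation}
For $t>\tau$ this is just \eqref{lin}. Let $\langle\cdot,\cdot\rangle$ denote the $L^2$ product on the relevant domain. Integration by parts along the cohorts gives
\begin{align*}
\langle z(\tau),v_\tau\rangle-\langle z_0,v(0)\rangle&=\langle h_0\chi_\omega,v\rangle+\langle H,E\rangle+\langle(\cK_b\zeta)(\cdot,A),R\rangle,\\
\langle H,E\rangle&=\langle h_1\chi_\omega,w\rangle-\langle(\cK_b\zeta)(\cdot,A),R\rangle .
\end{align*}
Add the two identities. By Proposition \ref{obs} and the Riesz theorem, there are $h_0,h_1$, of $L^2$ norm at most $C_\tau$, for which $z(\tau)=0$. We extend $h_0$ by zero for $t>\tau$.

\emph{Step 2: return to \eqref{lin}.} Let $(\cJ Z)(a):=\int_0^ag(a-a')Z(a')\,da'$. By the definition of $g$ and by \eqref{K},
\begin{equation}\label{J}
(\cJ Z)(A)=\int_0^A\pi Z\,da,\qquad\cJ(\varphi Z)=\varphi\,\cJ Z+\cK_\varphi\cJ Z .
\end{equation}
Let $h_*\in L^2$ be supported in $\cT\times\omega$, and let $Z$ solve $DZ-\Delta Z+\bar\mu Z=h_*$ with zero initial datum and zero births. Then $Z$ is supported in $\cT\times\Omega$, so it vanishes for $t\ge\tau$. On such functions $\cJ$ is a convolution in the cohort variable, and hence it commutes with $D-\Delta$. By \eqref{J}, $\zeta=\cJ Z$ solves the first equation of \eqref{aux} with the control $\cJ h_*$, and
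\[
H=\int_0^A\pi Z\,da,\qquad\gamma H+(\cK_b\zeta)(t,A)=\int_0^A\pi bZ\,da .
\]
Therefore, if $z$ solves \eqref{aux} with controls $(\tilde h_0,\cJ h_*)$, then $z+Z$ solves \eqref{lin} with the control $\tilde h_0+h_*$, and $z+Z=z$ for $t\ge\tau$.

\emph{Step 3: smoothing $h_1$.} Label the cohorts in $\cT$ by their time of death $\sigma\in(0,\tau)$, and write $\zeta_\sigma(t):=\zeta(t,A-\sigma+t)$. Extending $(h_1)_\sigma$ by zero for $t>\sigma$, we regard $h_1$ as an element of $L^2(0,\tau;X)$, where $X:=L^2((0,\tau)\times\omega)$. In these variables $(\cJ h_*)_\sigma=\int_\sigma^\tau g(\sigma'-\sigma)(h_*)_{\sigma'}\,d\sigma'$.

Divide $(0,\tau)$ into cells $I_j=(\sigma_j,\sigma_j+\ve)$, where $\sigma_j=j\ve$ and $\tau/\ve\in\mathbb N$. Fix $\vartheta\in C_c^\infty(0,1)$ with integral $1$ and define
\[
(\tilde h_1)_\sigma:=\sum_j\frac1\ve\,\vartheta\Big(\frac{\sigma-\sigma_j}\ve\Big)\int_{I_j}(h_1)_{\sigma'}\,d\sigma',\qquad e:=h_1-\tilde h_1 .
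\]
Lemma \ref{deconv}(a), applied to each bump in the variable $\tau-\sigma$, gives $\tilde h_1=\cJ h_*$ with $\|h_*\|_2\le C_\tau\ve^{-m-1}$. The error $e$ has norm at most $C_\tau$ and mean zero on each cell.

Call a quantity \emph{small} if its norm is at most $C_\tau\sqrt\ve$. Let $S(\sigma):X\to L^2(\Omega)$ be operators of norm at most $C_\tau$, defined for $\sigma$ in an interval $I\subset(0,\tau)$. Suppose that $S(\sigma)-S(\sigma')$ is small whenever $\sigma$ and $\sigma'$ lie in the same cell. Then
\begin{equation}\label{avg}
\int_IS(\sigma)e_\sigma\,d\sigma\quad\text{is small in }L^2(\Omega).
\end{equation}
Indeed, on a cell contained in $I$ we can subtract from $S$ one of its values. The remaining pieces, at most two, are small by the Cauchy--Schwarz inequality.

\emph{Step 4: the effect of $e$.} We claim that there is $h_2$, with $\|h_2\|_2\le C_\tau$, such that the solution $(z,\zeta)$ of \eqref{aux} with zero initial datum and controls $(h_2,e)$ has $z(2\tau)$ small in $L^2(Q_A)$. We use a standard fact: a solution of the heat equation with bounded potential, initial datum in $H^1$ and source in $L^2$ is bounded in $H^1(\Omega)$ and $\frac12$-H\"older in time with values in $L^2(\Omega)$.

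For $\phi\in X$, let $t\mapsto\cG(t,\sigma)\phi$ solve the heat equation with zero initial datum, source $\phi\chi_\omega$ and potential $\bar\mu(t,\min\{A,A-\sigma+t\},x)$. The operators $\cG(t,\sigma):X\to H^1(\Omega)$ are uniformly bounded. As operators into $L^2(\Omega)$, they are Lipschitz in $\sigma$ and $\frac12$-H\"older in $t$. Put $\hat\zeta_\sigma(t):=\cG(t,\sigma)e_\sigma$. For $\varphi=\bar\mu$ or $b$, the function
\[
(\cK_\varphi\hat\zeta)(t,a)=\int_{A-a+t}^\tau K_\varphi(A-\sigma+t,a)\,\cG(t,\sigma)e_\sigma\,d\sigma
\]
is small by \eqref{avg}, uniformly in $(t,a)$. So $\zeta-\hat\zeta$ solves the first equation of \eqref{aux} with a small source. It follows that $(\cK_b\zeta)(\cdot,A)$ and $H-\hat H$ are small in $L^2((0,\tau)\times\Omega)$, where
\[
\hat H(\sigma):=\cG(\sigma,\sigma)e_\sigma\ \text{ for }\sigma<\tau,\qquad\hat H(\sigma):=0\ \text{ for }\sigma>\tau .
\]

Let $z_1$ solve $Dz_1-\Delta z_1+\bar\mu z_1=-\alpha\hat H$ with zero initial datum and zero births. If $U_c$ is the evolution operator of the cohort $c$, then
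\[
z_1^c(t)=-\int_IU_c(t,\sigma)\,\alpha(\sigma,c+\sigma)\,\cG(\sigma,\sigma)e_\sigma\,d\sigma,\qquad I=(-c,t)\cap(0,\tau).
\]
By Lemma \ref{reg}, the operator $\alpha(\sigma,c+\sigma)\cG(\sigma,\sigma)$ is bounded into $H^1$, and $\frac12$-H\"older in $\sigma$ as an operator into $L^2$. The map $\sigma\mapsto U_c(t,\sigma)$ is $\frac12$-H\"older as an operator from $H^1$ to $L^2$. By \eqref{avg}, $z_1^c(t)$ is small, uniformly in $c$ and $t\le2\tau$.

Let $z_2$ solve $Dz_2-\Delta z_2+\bar\mu z_2=h_2\chi_\omega$ with zero initial datum and births $\gamma\hat H$, where $h_2$ is chosen as follows. For $\phi\in X$, consider the cohort born at time $\sigma_j$ with datum $\gamma(\sigma_j)\cG(\sigma_j,\sigma_j)\phi$. Let $\mathcal C_j\phi\in L^2((\tau,2\tau)\times\omega)$ be the control of least norm which brings it to zero at time $2\tau$. The operator $\mathcal C_j$ is linear, and $\|\mathcal C_j\|\le C_\tau$ by \eqref{obs0}. We take $h_2=\mathcal C_je_\sigma$ on the cohort born at time $\sigma\in I_j$, and $h_2=0$ elsewhere. Then
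\[
z_2(t,t-\sigma)=\Gamma(t,\sigma)e_\sigma
\]
with linear operators $\Gamma(t,\sigma)$ of norm at most $C_\tau$. Let $\Gamma_j(t)$ be the analogous operator for the cohort born at time $\sigma_j$, so that $\Gamma_j(2\tau)=0$. For $\sigma\in I_j$ and $\|\phi\|_X\le1$, the two cohorts receive the same control and their potentials differ by at most $C\ve$. By Lemma \ref{reg}, their states at time $\sigma$ differ by at most $C\sqrt\ve$ in $L^2(\Omega)$. Hence $\Gamma(t,\sigma)-\Gamma_j(t)$ is small for $\sigma\le t\le2\tau$. In particular $z_2(2\tau)$ is small. Since $\pi$ and $\pi b$ are Lipschitz in $a$ on $[0,A/2]$, \eqref{avg} also shows that $\int\pi z_2\,da$ and $\int\pi bz_2\,da$ are small, uniformly in $t$.

Finally, $z-z_1-z_2$ solves \eqref{lin} with zero initial datum and the sources
\begin{align*}
G&=-\alpha\Big(\int_0^A\pi(z_1+z_2)\,da+H-\hat H\Big),\\
B_0&=\int_0^A\pi b(z_1+z_2)\,da+\gamma(H-\hat H)+(\cK_b\zeta)(\cdot,A).
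\end{align*}
Both are small in $L^2$, so the claim follows from \eqref{est}.

\emph{Conclusion.} By Steps 1 and 4, the solution of \eqref{aux} with datum $z_0$ and controls $(h_0-h_2,\tilde h_1)$ is small at time $2\tau$. By Step 2, so is the solution of \eqref{lin} with $h:=h_0-h_2+h_*$. It remains to take the largest admissible $\ve$ for which $C_\tau\sqrt\ve\le\eta$.
\end{proof}

To pass to bounded controls we use a version with parameters of a known result for the heat equation; compare \cite{FZ}.

\begin{Lemma}\label{coh}
Let $I$ be a bounded interval, $\tau\le1$, $W\in L^\infty((0,\tau)\times I\times\Omega)$ and $\phi\in L^\infty(I\times\Omega)$. There is a measurable $h$ with $|h(t,c,x)|\le C_\tau\|\phi(c)\|_{L^1(\Omega)}$ such that, for a.e. $c$, the solution of
\[
p_t-\Delta p+W(t,c,x)p=h(t,c,x)\chi_\omega,\qquad p(0)=\phi(c),
\]
vanishes at time $\tau$.
\end{Lemma}

\begin{proof}
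Fix $c$, let $\psi$ be a bounded solution of $-\psi_t-\Delta\psi+W\psi=0$, and put $J:=\|\psi\|_{L^1((0,\tau)\times\omega)}$. For $t<t'$, use the $L^2$--$L^\infty$ smoothing on the first half of $(t,t')$ and \eqref{obs0} on the second half. By interpolation,
\[
\|\psi(t)\|_\infty\le e^{C/(t'-t)}J^{1/2}\|\psi(t')\|_\infty^{1/2}.
\]
Iterate this over consecutive intervals of lengths $\frac\tau3(\frac23)^j$, $j\ge0$. Since $\sum_j2^{-j}(3/2)^j<\infty$, we get $\|\psi(0)\|_\infty\le C_\tau J$. For a bounded family $\psi^c$ of such solutions it follows that
\[
\Big|\int_I\!\int_\Omega\phi(c)\,\psi^c(0)\,dx\,dc\Big|\le C_\tau\int_I\|\phi(c)\|_{L^1(\Omega)}\|\psi^c\|_{L^1((0,\tau)\times\omega)}\,dc .
\]
The Hahn--Banach theorem in this weighted $L^1$ space gives $h$.
\end{proof}

\begin{Corollary}\label{gain}
Let $\tau\le1$ and let $\bar\mu,\alpha,b$ be any bounded coefficients. For $z_0\in L^\infty(Q_A)$ there is a control $h$, independent of $\alpha$ and $b$, such that $\|h\|_\infty\le C_\tau\|z_0\|_\infty$ and
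\[
\|z(\tau)\|_{\infty,r}\le C_\tau\|z_0\|_{1,r}\qquad\text{for }r=1,\infty .
\]
\end{Corollary}

\begin{proof}
Apply Lemma \ref{coh} to the cohorts $c\in(0,A)$, with $\bar\mu$ extended by zero for $a>A$, and put $h=0$ on the other cohorts. The solution $z_1$ of \eqref{lin} with this control and $\alpha=b=0$ vanishes at time $\tau$, and $\|z_1(t)\|_{1,r}\le C_\tau\|z_0\|_{1,r}$. The difference $z-z_1$ solves \eqref{lin} with zero datum, $G=-\alpha\int\pi z_1\,da$ and $B_0=\int\pi bz_1\,da$. Now use \eqref{est} with $p=\infty$.
\end{proof}

\begin{Theorem}\label{linear}
Assume (F) or (L), and let $n:=4m+4$. There is $C_1\ge1$ with the following property. On any subinterval of $[T-T_0,T]$ of length $\tau$, for any $z_0\in L^\infty(Q_A)$ and $\eta\in(0,1)$, there is a control such that
\[
\|h\|_\infty\le e^{C_1/\tau}\eta^{-n}\|z_0\|_\infty,\qquad\|z(\tau)\|_\infty\le\eta\|z_0\|_\infty .
\]
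\end{Theorem}

\begin{proof}
We argue on an interval of length $4\tau$, with $\|z_0\|_\infty=1$. On $(0,2\tau)$ take the control $h$ of Proposition \ref{L2}, and replace it by $0$ where $|h|>\|h\|_2^2/\eta$. The part removed has $L^1$ norm at most $\eta$. By \eqref{est}, $\|z(2\tau)\|_{1,1}\le C\eta$, while the control and the state are bounded by $C_\tau\eta^{-n}$. On $(2\tau,3\tau)$ use Corollary \ref{gain}, which gives $\|z(3\tau)\|_{\infty,1}\le C_\tau\eta$. On $(3\tau,4\tau)$ take $h=0$. By \eqref{smooth}, $\|z(4\tau)\|_\infty\le C_\tau\eta$. Replacing $\eta$ by $\eta/C_\tau$ completes the proof.
\end{proof}

\section{Controllability of the nonlinear model}\label{s5}

We can now prove the main result.

\begin{Theorem}\label{main}
Assume Hypothesis \ref{rates}. Let $T>0$, let $\bar y$ be a trajectory of \eqref{model} with control $\bar f$, and assume (F) or (L).
\begin{enumerate}
\item There are $\delta,C>0$ such that, if $\|y_0-\bar y(0)\|_\pi\le\delta$, there is a control $f$ for which the solution of \eqref{model} satisfies $y(T)=\bar y(T)$ a.e. in $Q_A$ and
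\[
\|f-\bar f\|_\pi+\|y-\bar y\|_\pi\le C\|y_0-\bar y(0)\|_\pi .
\]
\item Suppose in addition that $\mu$ and $\beta$ are bounded, and that $\beta=0$ for $a\le\bar a$, for some $\bar a>0$. Then for every $y_0$ with $\|y_0\|_\pi<\infty$ there is a control with $\|f\|_\pi<\infty$ for which $y(T)=\bar y(T)$ a.e. in $Q_A$.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Part 1.} The difference $z=u-\bar u$ solves \eqref{lin}, with the coefficients \eqref{coef} and the control $h-\bar h$, up to remainders in $G$ and $B_0$. These are bounded by $C\|z(t)\|_\infty^2$ as long as $\|z(t)\|_\infty\le1$. By \eqref{est} and a continuation argument, there are $\ve_0,C_2>0$ with the following property on any subinterval of $[0,T]$. If the initial value of $z$ and $h-\bar h$ are bounded by $\ve\le\ve_0$, then $z$ exists, $\|z\|_\infty\le C_2\ve$, and $z$ differs from the solution of the linearized system by at most $C_2\ve^2$.

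Take $h=\bar h$ up to the time $t_0:=T-T_0$. With $n$ and $C_1$ as in Theorem \ref{linear}, put
\[
d:=4n+3,\qquad q:=1+\frac1d,\qquad t_j:=T-T_0q^{-j},\qquad\eta_j:=e^{-C_1/(t_{j+1}-t_j)} .
\]
Then $\eta_j\le1/2$ and $\eta_{j+1}^d=\eta_j^{d+1}$. Let $\ve:=\eta_0^{-d}\|z(t_0)\|_\infty$. If $\delta$ is small, then $\ve\le C\|z(0)\|_\infty$ and $\ve\le\min\{\ve_0,1/(2C_2)\}$. We construct the control inductively so that
\[
\|z(t_j)\|_\infty\le\ve\eta_j^d .
\]
On $(t_j,t_{j+1})$ let $h-\bar h$ be the control of Theorem \ref{linear} for the datum $z(t_j)$ and $\eta=\eta_j/2\ge\eta_j^2$. It is bounded by $\eta_j^{-2n-1}\ve\eta_j^d=\ve\eta_j^{(d+1)/2}$. Hence
\[
\|z(t_{j+1})\|_\infty\le\tfrac12\ve\eta_j^{d+1}+C_2\ve^2\eta_j^{d+1}\le\ve\eta_{j+1}^d .
\]
Thus $h-\bar h$ and $z$ are bounded by $C\ve$ on $(t_0,T)$, and $z(T)=0$.

\emph{Part 2.} Let $T_1:=\min\{1,T/2\}$. By Part 1, applied on $[T_1,T]$, it suffices to make $\|u(T_1)-\bar u(T_1)\|_\infty$ arbitrarily small. Let $0<2\ve<\min\{\bar a,T_1/2\}$. We first find a bounded control on $(0,2\ve)$ such that
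\begin{equation}\label{near}
|u(2\ve,a,x)-\bar u(2\ve,a,x)|\le C_3\big(\ve+\chi_{\{a<2\ve\}}\big),
\end{equation}
with $C_3$ independent of $\ve$.

For $\hat P\in L^2((0,2\ve)\times\Omega)$, consider the linear system obtained from \eqref{NL} by evaluating the rates at $\hat P$. It is null controllable in time $2\ve$, with an $L^\infty$ cost independent of $\hat P$. Indeed, Lemma \ref{coh} removes the initial cohorts during $(0,\ve)$. It then removes during $(\ve,2\ve)$ those born in the meantime, and these have no offspring because $2\ve<\bar a$. By linearity we can steer $u_0$ to $\hat u(2\ve)$, where $\hat u$ is the uncontrolled solution of the frozen system with datum $\bar u(0)$. The functions $\hat u$ and $\bar u$ are uniformly bounded. For $a>2\ve$, at time $2\ve$, both differ from $e^{2\ve\Delta}\bar u(0,a-2\ve)$ by at most $C\ve$. So the frozen system satisfies \eqref{near} for some control with $\|h\|_\infty\le C(\ve,u_0)$.

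Let $\Phi(\hat P)$ be the set of the functions $P=\int\pi u\,da$, where $u$ solves the frozen system with datum $u_0$, with a control obeying this bound, and satisfies \eqref{near}. This set is nonempty and convex, and the functions $u$ are uniformly bounded. In the notation of \eqref{duh},
\begin{equation}\label{Peq}
P_t-\Delta P=B-\pi(A)u(t,A)+\int_0^A(\pi'u+\pi G)\,da .
\end{equation}
The right hand side is bounded and $P(0)$ is fixed. By the Aubin--Lions lemma, all the sets $\Phi(\hat P)$ lie in one compact convex subset of $L^2$. The graph of $\Phi$ is closed. Indeed, if $\hat P_j\to\hat P$, then along a subsequence the frozen rates converge boundedly a.e., and the controls and the states converge weakly-$*$. This allows us to pass to the limit in \eqref{duh} and \eqref{near}. The Kakutani--Fan theorem gives a fixed point, that is, a solution of \eqref{NL} satisfying \eqref{near}.

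On $(2\ve,T_1)$ let $h-\bar h$ be the control of Corollary \ref{gain} for the datum $z(2\ve)$ and the potential $\bar\mu=\mu(t,a,x,\bar P)$. By \eqref{near} and Theorem \ref{wp}, $h$ and $u$ are bounded on this interval independently of $\ve$. The difference $z=u-\bar u$ solves \eqref{lin} exactly, with this $\bar\mu$ and with
\[
\alpha=u\,\frac{\mu(P)-\mu(\bar P)}{P-\bar P},\qquad b=\beta(\bar P)+\int_0^A\pi u\,\frac{\beta(P)-\beta(\bar P)}{P-\bar P}\,da ,
\]
the quotients being read as derivatives where $P=\bar P$. These coefficients are bounded independently of $\ve$. Corollary \ref{gain} and \eqref{near} give $\|z(T_1)\|_\infty\le C\|z(2\ve)\|_{1,\infty}\le C\ve$, and $\ve$ is arbitrary.
\end{proof}

\paragraph{Positivity and harvesting.}
Since the estimates are pointwise, near a positive target the state remains positive. The control can then be written as $f=-\mathcal Ey$, with a bounded harvesting effort $\mathcal E$.

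\begin{Corollary}\label{stair}
Let the rates be independent of $t$. Let $\bar y_r$, $r\in[0,1]$, be steady states of \eqref{model} with controls $-\mathcal E_r\bar y_r$, where the $\mathcal E_r$ are uniformly bounded. Assume that $r\mapsto\bar y_r/\pi$ is continuous in $L^\infty(Q_A)$, that $\bar y_r\ge c_0\pi$ with $c_0>0$, and that either (L) holds or every $\bar y_r$ satisfies (F). Then, in some finite time, a bounded effort $\mathcal E$ steers $\bar y_0$ exactly to $\bar y_1$, with $y\ge c_0\pi/2$ throughout. If the $\mathcal E_r$ have a common positive lower bound, then $\mathcal E\ge0$, so that the control only removes individuals.
\end{Corollary}

\begin{proof}
For $T=1$, the constants in Part 1 of Theorem \ref{main} depend on the target only through bounds for $\|\bar y\|_\pi$, $\|\bar f\|_\pi$ and, in case (F), $1/|\gamma|$. So they are uniform in $r$. For large $J$ we can steer $\bar y_{(j-1)/J}$ to $\bar y_{j/J}$ in unit time, for $j=1,\dots,J$. During this step $\|y-\bar y_{j/J}\|_\pi$ and $\|f/y+\mathcal E_{j/J}\|_\infty$ tend to $0$ as $J\to\infty$, uniformly in $j$. Take $\mathcal E:=-f/y$.
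\end{proof}

\paragraph{Controls which do not act on the young.}
In case (L), any action on the young can be imitated by an action on the old.

\begin{Theorem}\label{window}
Assume (L), let $0<a_1<\bar a$ and $T>a_1$, and suppose that $\bar f=0$ for $a<a_1$. Then both parts of Theorem \ref{main} hold with controls which vanish for $a<a_1$.
\end{Theorem}

\begin{proof}
Choose $\theta\in(0,1]$ such that $L:=a_1+2\theta<\min\{\bar a,T\}$. Apply Theorem \ref{main} on $[0,\theta]$, and use $\bar h$ afterwards. We obtain a solution $u$ of \eqref{NL}, with total population $P$, such that $u=\bar u$ and $h=\bar h$ for $t\ge\theta$. For $c\in(-\theta,a_1)$ let $\psi^c$ solve
\[
\psi^c_t-\Delta\psi^c+\mu(t,x,P)\psi^c=\hat h^c\chi_\omega\quad\text{on }(0,L),\qquad\psi^c(0)=0 .
\]
Here $\hat h^c(t):=h(t,c+t)$ while $0<c+t<a_1$. While $a_1<c+t<a_1+\theta$, $\hat h^c$ is the control of Lemma \ref{coh} which brings $\psi^c$ back to zero. At all other times $\hat h^c=0$. With $M$ as in \eqref{M}, define $Z_1$ and $Z_2$ by
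\[
Z_1^c:=\psi^c\ \ (-\theta<c<a_1),\qquad Z_2^{c'}:=\int_{-\theta}^{a_1}M(c',c)\,\psi^c\,dc\ \ (A-\bar a<c'<A),
\]
and by zero on the other cohorts. Both functions vanish at $t=0$, at $t=L$, at $a=0$ and at all fertile ages. By \eqref{M}, $\int_0^A\pi Z_1\,da=\int_0^A\pi Z_2\,da$.

Hence $u-Z_1+Z_2$ has the same total population and the same births as $u$. Since $\mu$ does not depend on $a$, it solves \eqref{NL}. Its control is obtained from $h$ by subtracting $\hat h^c$ on the young cohorts and adding $\int M(c',c)\hat h^c\,dc$ on the old ones. This control vanishes for $a<a_1$, and the state at time $L$ is $\bar u(L)$. Finally, all the modifications are bounded by $C\|h-\bar h\|_\infty$, because $\bar h=0$ for $a<a_1$.
\end{proof}

The threshold $a_1$ is the one of the linear theory \cite{MTZ} for $a_2=A$, and the global statement fails below it. Indeed, if $T<a_1$ and $y_0=0$, then $y(T,a)=0$ for $T<a<a_1$, whatever the control.

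\paragraph{Degenerate dispersion.}
Let $\Omega=(0,1)$, and replace $\Delta$ by $k(x)\partial_{xx}$ with Dirichlet conditions, where
\[
k(x)=x^{\lambda_0}(1-x)^{\lambda_1},\qquad\lambda_0,\lambda_1\in(0,2).
\]
This operator is self-adjoint and nonpositive in $L^2_{1/k}:=L^2((0,1),dx/k)$. By Hardy's inequality its form domain is $H_0^1(0,1)$, which is compactly embedded in $L^2_{1/k}$. Solutions are defined by \eqref{duh} in $C([0,T];L^2(0,A;L^2_{1/k}))$. They belong to $L^2((0,T)\times(0,A);L^\infty(0,1))$, so Gronwall's lemma gives uniqueness under the assumptions below.

\begin{Theorem}\label{deg}
In this setting assume (L), and let $\mu,\beta,\mu_P,\beta_P$ be bounded. Let $\bar u$ be a bounded uncontrolled solution of \eqref{NL}, and let $0\le a_1<\bar a$ and $T>a_1$. For every $u_0\in L^2(0,A;L^2_{1/k})$ there is $h\in L^2(Q)$, vanishing for $a<a_1$, such that $u(T)=\bar u(T)$.
\end{Theorem}

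\begin{proof}
We may assume that $\omega$ is an interval compactly contained in $(0,1)$. We first show that, for $\tau,\ve>0$, there are a constant $C$ and a bounded weight $\rho\ge0$, with a positive lower bound on $[\tau/4,3\tau/4]\times(0,1)$, such that
\begin{equation}\label{degcar}
\sup_t\int_0^1\rho\,\frac{\psi^2}k\,dx\le\ve\int_0^\tau\!\!\int_0^1\rho\,\frac{F^2}k\,dx\,dt+C\|\psi\|_\omega^2\qquad\text{if }-\psi_t-k\psi_{xx}=F .
\end{equation}
Let $\xi$ be smooth, equal to $1$ near $0$ and to $0$ near $1$, with $\xi'$ supported in $\omega$. Put $\tilde F:=\xi F-k(2\xi'\psi_x+\xi''\psi)$ and $\Theta:=(t(\tau-t))^{-4}$. We apply to $\xi\psi$, on the interval $(0,\sup\omega)$, the Carleman estimate of \cite[Theorem 3]{CFR} (see also \cite[Section 3]{Fr}). It extends to weak solutions by density, and its boundary term vanishes here. The weight is $\varphi=\Theta(t)\,p(x)$, where $p$ is bounded, $\sup p<0$ and $0\le p'\le Cx/k$. For large $s$, the function $\phi:=e^{s\varphi}\xi\psi$ satisfies
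\[
\iint\Big(s\Theta\phi_x^2+s^3\Theta^3\frac{x^2}{k^2}\phi^2\Big)\le C\iint e^{2s\varphi}\frac{\tilde F^2}k .
\]
Since $\phi^2/k=|\phi/x|\,|x\phi/k|$, Hardy's inequality allows us to add $\iint s^2\Theta^2\phi^2/k$ on the left. Moreover $|\varphi_t|\le C\Theta^2$ and
\[
\frac12\frac d{dt}\int\frac{\phi^2}k=\int\Big(\phi_x^2-s^2\varphi_x^2\phi^2+s\varphi_t\frac{\phi^2}k-e^{s\varphi}\frac{\tilde F\phi}k\Big).
\]
Hence $\sup_t\int\phi^2/k\le Cs^{-1}\iint e^{2s\varphi}\tilde F^2/k$. By symmetry, the same holds for $(1-\xi)\psi$ with a weight $\bar\varphi$. Fix $s$ so large that $2C/s\le\ve$.

Next let $\rho_0:=(\tau-t)^2\xi_0(x)^2$, where $\xi_0\in C_c^\infty(\omega)$ equals $1$ on the support of $\xi'$. Multiplying the equation by $\rho_0\psi/k$, we get
\[
\sup_t\int\rho_0\frac{\psi^2}k+\iint\rho_0\psi_x^2\le\ve\iint\rho_0\frac{F^2}k+C\|\psi\|_\omega^2 .
\]
Add a large multiple $C'$ of this inequality to the two previous ones. The terms containing $\xi'\psi_x$ are absorbed, and \eqref{degcar} follows with $\rho=\xi^2e^{2s\varphi}+(1-\xi)^2e^{2s\bar\varphi}+C'\rho_0$.

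For small $\ve$, \eqref{degcar} gives \eqref{obs0}, with an unspecified dependence on $\tau$. Integrated in $c$, it also gives $\iint\rho([V]^2+Y^2)/k\le C\|V\|_\omega^2$ for every family satisfying \eqref{structL}. These are the only facts about the Carleman estimate used in case (L) of Propositions \ref{cont} and \ref{obs}. Therefore \eqref{lin} is null controllable by $L^2$ controls in any time $\tau\le\min\{1,\bar a/2\}$, provided that $\bar\mu=\bar\mu(t,x)$ and that $b$ does not depend on $a$ on $[0,\bar a]\cup[A-\bar a,A]$. The cost depends on the coefficients only through their sup norms.

The difference $z=u-\bar u$ solves a system of exactly this kind, with the uniformly bounded coefficients
\[
\bar\mu=\mu(P),\qquad\alpha=\bar u\,\frac{\mu(P)-\mu(\bar P)}{P-\bar P},\qquad b=\beta(P)+\int_0^A\pi\bar u\,\frac{\beta(P)-\beta(\bar P)}{P-\bar P}\,da .
\]
Freeze $P=\hat P\in L^2(0,\tau;L^2_{1/k})$ in these formulas. Let $\Phi(\hat P)$ be the set of the functions $\bar P+\int\pi z\,da$ produced by the null controls which obey the uniform cost bound. As in Theorem \ref{main}, $\Phi$ has nonempty convex values and a closed graph. Its range is relatively compact by \eqref{Peq}, since \eqref{duh} bounds $z(\cdot,a)$ in $L^2(0,\tau;L^2_{1/k})$ uniformly in $a$. A fixed point proves the theorem for $a_1=0$. For $a_1>0$ we repeat the proof of Theorem \ref{window}, with $L^2$ null controls in place of those of Lemma \ref{coh}.
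\end{proof}

\section{Appendix}

\paragraph{Proof of Lemma \ref{deconv}.}
Let $Y_\nu(r):=r^{\nu-1}/\Gamma(\nu)$, so that $Y_\nu*Y_{\nu'}=Y_{\nu+\nu'}$. If $\phi\in W^{m,\infty}$ vanishes at $0$ together with its first $m-1$ derivatives, then
\begin{equation}\label{flat}
\phi=Y_m*\phi^{(m)}=Y_{\kappa+1}*\big(Y_{m-\kappa-1}*\phi^{(m)}\big).
\end{equation}
The function in parentheses is Lipschitz, because $m-\kappa-1\ge1$.

Now let $\phi\in C^m$ with $\phi(0)=0$. By Taylor's formula, $r^\kappa\phi$ is a linear combination of the functions $Y_{\kappa+1}*Y_j$, $1\le j<m$, plus a remainder to which \eqref{flat} applies. Hence $r^\kappa\phi=Y_{\kappa+1}*\tilde\ell$, with $\|\tilde\ell\|_{W^{1,\infty}}\le C\|\phi\|_{C^m}$.

Write $g=r^\kappa g_1$, with $g_1\in C^m$ and $g_1(0)>0$. By the above, the right hand sides in (a) and (b) have the form $Y_{\kappa+1}*\tilde\ell$, with the required bound on $\tilde\ell$. Applying the same result to $g_1-g_1(0)$, we find $g=Y_{\kappa+1}*(c_1\delta_0+\ell_0)$, with $c_1>0$ and $\ell_0$ bounded. The Neumann series gives a convolution inverse $c_1^{-1}\delta_0+\ell_1$ of the second factor, with $\ell_1$ bounded on $[0,A]$. Then $\ell:=c_1^{-1}\tilde\ell+\ell_1*\tilde\ell$ has the required properties. The formulas are explicit, so $\ell$ depends measurably on any parameters. \qed

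\paragraph{A counterexample.}
The next result shows that Theorem \ref{linear} is false for general smooth coefficients. It concerns a birth law whose linearization contains the crowding term $-\int_0^Az\,da$. Here $\gamma=0$ and $\bar\mu$ depends on $a$, so both (F) and (L) fail.

\begin{Proposition}\label{example}
Let $\Omega=(-1,1)$ and $\omega\subset(-1,0)$. There are nonnegative $\bar\mu,\beta\in C^\infty(\overline{Q_A})$, with $\beta=0$ for $a\le A/3$, such that the system
\[
Dz-z_{xx}+\bar\mu z=h\chi_\omega,\qquad z(t,0)=\int_0^A\beta z\,da-\int_0^Az\,da
\]
is neither null nor approximately controllable in any time. Without the last integral it is null controllable in every time.
\end{Proposition}

\begin{proof}
The last statement is the null controllability of the frozen system in Part 2 of the proof of Theorem \ref{main}. For the first one we construct a solution of the adjoint system which vanishes for $x\le0$. For small $x>0$ put
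\[
\tilde v(a,x):=e^{-1/x}\big(1+x^{-4}F(a/x^4,x)\big),\qquad F(0,x)=1-2x-x^4,
\]
so that $\tilde v(0,x)=(e^{-1/x})''$. With $\xi=a/x^4$ and $\mathcal D_j:=x\partial_x-4\xi\partial_\xi-j$, a computation gives
\[
\tilde v_a+\tilde v_{xx}-\tilde v(0,x)=x^{-8}e^{-1/x}\mathcal R,\qquad\mathcal R:=F_\xi+(1+x\mathcal D_6)(1+x\mathcal D_4)F .
\]
The equation $\mathcal R=0$, with the prescribed value at $\xi=0$, has a formal solution $\sum_jx^je^{-\xi}p_j(\xi)$. Here $p_0=1$, and the $p_j$ are polynomials obtained by successive integrations. By Borel's lemma there is a smooth $F$, of Schwartz class in $\xi\ge0$, with this Taylor series at $x=0$ and this value at $\xi=0$. Then $\mathcal R$ and all its derivatives vanish to infinite order at $x=0$, uniformly in $\xi$.

We have $F=e^{-\xi}\big(1+\sum_{j=1}^4x^jp_j(\xi)\big)+O(x^5)$. For some $\ve>0$ and all small $x$, the first term is positive if $\xi\le x^{-\ve}$, and it is $O(x^5)$ otherwise. Hence $\tilde v\ge\frac12e^{-1/x}$ for $0<x\le2x_0$, if $x_0$ is small. Modify $\tilde v$ for $x\ge x_0$ so that it is smooth, positive and constant near $x=1$, and set $\tilde v=0$ for $x\le0$. The function
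\[
\mu_*:=\big(\tilde v_a+\tilde v_{xx}-\tilde v(0,x)\big)/\tilde v
\]
vanishes to infinite order at $x=0$, and we extend it by zero. For $a\ge A/3$, the ratio $r:=\tilde v(a,x)/\tilde v(0,x)$ agrees with $x^4/(1-2x)$ to infinite order at $x=0$, and we extend it by this expression to $x\le0$.

Let $\theta(a)$ be smooth and nonincreasing, equal to $1$ on $[0,A/3]$ and to $0$ near $A$. Put $v:=\theta\tilde v$ and $\beta:=1-\theta-\theta'r\ge0$. Then
\[
v_a+v_{xx}-\mu_*v+(\beta-1)\,v(0,x)=0,\qquad v(A,x)=0 .
\]
Choose $\lambda$ such that $\bar\mu:=\mu_*+\lambda\ge0$. The function $e^{\lambda t}v$ is a nonzero solution of the adjoint system and vanishes for $x\in\omega$. Therefore $e^{\lambda t}\int_{Q_A}z(t)\,v\,da\,dx$ is constant in time, whatever the control.
\end{proof}

\end{document}
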